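\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\mathfrak h}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\jj}{\mathbf j}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title[Singular spectrum for Stark operators]{Singular spectrum for Stark operators with smooth bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Stark operator $H=-\Delta-Fx+V$ in dimension $d\ge2$. For every $F'>F>0$ we construct a potential $V$, bounded with all its derivatives and satisfying $|\nabla V|\le F'$, for which the spectrum of $H$ is purely singular continuous. Thus the one-dimensional theorem on absolute continuity in a constant electric field does not extend to higher dimensions, and the commutator condition $\sup\p_xV<F$ is sharp. We also give examples in which $V$ is arbitrarily small or tends to zero at infinity.
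\end{abstract}
\maketitle

\section{Introduction}

Consider in $L^2(\R^d)$ the Stark operator
$$H=H_0+V(x,y),\qquad H_0=-\Delta-Fx,\qquad (x,y)\in\R\times\R^{d-1},$$
where $F>0$ and $V$ is real and bounded. We denote by $C_b^\infty$ the space of smooth functions that are bounded with all their derivatives.

For $d=1$, Bentosela, Carmona, Duclos, Simon, Souillard and Weder \cite{BCD} proved that the spectrum of $H$ is purely absolutely continuous for every $F>0$, as soon as $V$, $V'$ and $V''$ are bounded. The size and the shape of $V$ play no role, so an arbitrarily weak field destroys Anderson localization. The proof applies Mourre's method \cite{M} to the identity
\begin{equation}\label{1.1}
[\p_x,H]=\p_xV-F.
\end{equation}
The regularity assumption was later weakened \cite{Sa,CK}. In particular, the absolutely continuous spectrum fills $\R$ if $V$ is uniformly H\"older continuous of order greater than $1/2$ \cite{CK}. The one-dimensional examples with singular spectrum \cite{DSS,NP} are rough or oscillate more and more rapidly.

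For $d\ge2$, absolute continuity is known under decay assumptions on $V$ or on its derivatives (see \cite{AH,He,Y,AIIS}, and \cite{HMS} for many-body potentials). It also follows from (\ref{1.1}) when $V\in C_b^\infty$ and
\begin{equation}\label{1.2}
\sup\p_xV<F
\end{equation}
(see \cite[Corollary 2]{DP}, whose proof does not use the magnetic field). To our knowledge, it has remained open whether the theorem of \cite{BCD} holds for $d\ge2$, and even whether a potential in $C_b^\infty$ must leave any absolutely continuous spectrum. Our main result answers both questions in the negative.

\begin{thm}
Let $d\ge2$ and $F'>F>0$. There exists a real $V\in C_b^\infty(\R^d)$ with $|\nabla V|\le F'$ such that the spectrum of $H$ is $\R$ and is purely singular continuous.
\end{thm}

Hence the constant in (\ref{1.2}) is optimal. The identity (\ref{1.1}) is put to a further use by Dimassi and Petkov \cite{DP}. For decaying potentials in crossed electric and magnetic fields they derive from it the formula
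\begin{equation}\label{1.3}
\tr\bigl(\varphi(H)-\varphi(H_0)\bigr)=F^{-1}\tr\bigl(\p_xV\,\varphi(H)\bigr),\qquad\varphi\in C_0^\infty(\R),
\end{equation}
obtained without magnetic field by Robert and Wang \cite{RW}. The meaning of (\ref{1.3}) is that $D_x=-i\p_x$ is a clock: the time delay caused by $V$ equals the impulse that $V$ delivers against the field, divided by $F$. Our construction is consistent with this principle. To produce arbitrarily long delays, we build a bounded potential that exerts on a wave a force slightly larger than $F$ for an arbitrarily long time. Such a potential can catch a falling wave, lead it around a loop and send it back. In the spectral representation of $D_x$ the loop acts as a pure delay, and a sequence of loops makes the spectrum singular.

The main difficulty is tunnelling. A well of bounded depth in a constant field leaks at a fixed rate, while the travel time around the loops tends to infinity. But a fast particle sees the longitudinal profile of $V$ as a dependence on time. We show that, unlike a static potential, a bounded \emph{time-periodic} potential on the line can hold a state against a constant force with no leak at all (Propositions 1 and 2). The first of these constructions rests on the integrated form of (\ref{1.1}): for a periodic potential, translation by a period shifts the energy by a constant. The second gives the following result.

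\begin{thm}
There is a constant $C$ with the following property. Let $d\ge2$, $F>0$ and $\beta>0$. There exist real smooth potentials $V$ with $|V|\le\beta$ and $|\nabla V|\le CF$ such that the spectrum of $H$ is $\R$ and is purely singular continuous. One can require either

i) $V\in C_b^\infty(\R^d)$, or

ii) $V(x,y)\to0$ as $|x|+|y|\to\infty$.
\end{thm}

Conditions i) and ii) cannot hold together. They would imply $\nabla V\to0$, and the Mourre estimate would then exclude singular continuous spectrum. Our potentials are sparse and carefully designed, and we make no claim about periodic or random ones. We also do not decide the borderline case $\sup\p_xV=F$.

The closest construction known to us is that of Becker and Yang \cite{BY}, who disproved Simon's $L^2$ conjecture for $F=0$ by means of lens-type potentials. The idea of destroying the absolutely continuous spectrum by optical elements is common to their work and ours. In the Stark problem the wavelength tends to zero along the trajectories, so a potential in $C_b^\infty$ reflects almost nothing, and the wave has to be turned against the field. We also use several older ideas. The gluing of modes in Proposition 1 is in the spirit of Meshkov \cite{Me}. Proposition 2 uses the binary Darboux transformation \cite{MS}. Control by phases and diffeomorphisms, with large potentials, appears in \cite{BP}. The beam ansatz is classical \cite{Ra}, and the final induction follows Pearson \cite{Pe} and Simon \cite{Si}.

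The paper is organized in the following way. Sect.~2 is devoted to time-periodic bound states, and Sect.~3 to the control of the transverse motion. In Sect.~4 we construct the loop. Theorems 1 and 2 are proved in Sect.~5. The Appendix contains the computation in tubular coordinates.

\section{Bound states of time-periodic Stark Hamiltonians}

By a dilation we assume from now on that $F=1$. We fix a nondecreasing $\zeta\in C^\infty(\R)$ such that $\zeta=0$ on $(-\infty,0]$ and $\zeta(1-t)=1-\zeta(t)$.

A \emph{trap for the force} $f\in\R$ is a pair $(W,\psi)$ of smooth functions of $(\tau,n)\in\R^2$, with a common period in $\tau$, such that $W\in C_b^\infty$ is real, every derivative of $\psi$ is $O(e^{-c|n|})$, $\|\psi(\tau)\|_{L^2}=1$, and
\begin{equation}\label{2.1}
i\p_\tau\psi=-\p_n^2\psi+(fn+W)\psi.
\end{equation}
The analogue of (\ref{1.1}) reads $\p_\tau\langle\psi,D_n\psi\rangle=-f-\langle\psi,(\p_nW)\psi\rangle$. Averaging over a period, we get $\sup|\p_nW|\ge|f|$.

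If $(W,\psi)$ is a trap for the force $1$, then for $f\ne0$
\begin{equation}\label{2.2}
f^{2/3}W(f^{2/3}\tau,f^{1/3}n),\qquad |f|^{1/6}\psi(f^{2/3}\tau,f^{1/3}n)
\end{equation}
is a trap for $f$. Here $f^{1/3}$ is the real cube root. For $f=0$ we use the static trap $(Q,g_0)$, where
$$g_0(n)=(c_0/2)^{1/2}\sech(c_0n),\qquad Q=g_0''/g_0=c_0^2\bigl(1-2\sech^2(c_0n)\bigr),\qquad0<c_0\le1.$$

\begin{prop}
For every $\beta>0$ there is a trap for the force $1$ with $|\p_nW|\le1+\beta$.
\end{prop}

\begin{proof}
Let $L$ be large. The constants below do not depend on $L$. Let $s$ be the odd $L$-periodic function such that $s(L/2-n)=s(n)$, and $s(n)=2\zeta((n+1)/2)-1$ for $|n|\le L/4$. Put
$$U(n)=n+(1+\beta/2)\int_0^ns(t)\,dt.$$
Then $U(n+L)=U(n)+L$ and $U$ increases on $[0,L/2]$. Moreover, $U'=-\beta/2$ on $[1-L/2,-1]$ and $U'=2+\beta/2$ on $[1,L/2-1]$.

We first construct a state localized in the well near $0$. Let $E_*$ be the lowest Dirichlet eigenvalue of $-\p_n^2+U$ on $(-1,1)$. Define $n_*\in(-L,-L/2)$ by $U(n_*)=E_*+1$. Let $\phi>0$ be the Dirichlet ground state on $(n_*,2L)$, with $\max\phi=1$. Its eigenvalue satisfies $-C\le E\le E_*$.

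There is $n_0$, independent of $L$, such that $U-E\ge1$ on $[n_*,2L]\setminus[-n_0,n_0]$. By the maximum principle, $\phi\le e^{n_0-|n|}$ and the maximum is attained in $[-n_0,n_0]$. Harnack's inequality then gives $\phi\ge c>0$ on $[0,1]$. By convexity, $0\le\phi'(n_*)\le\phi(n_*+1)\le Ce^{-L/2}$.

Continue $\phi$ to $[-L,n_*]$ as a solution of $\phi''=(U-E)\phi$. Within a bounded distance from $n_*$ we reach the region $E-U\ge1$. There
$$\Bigl(\phi^2+\frac{\phi'^2}{E-U}\Bigr)'=\frac{U'\phi'^2}{(E-U)^2}\ge0.$$
Hence $|\phi|\le Ce^{-L/2}$ on $[-L,n_*]$. By the equation, every derivative of $\phi$ is $O(e^{-L/3})$ on $[-L,1-L]$ and on $[L,L+1]$.

The translate $\phi(n-mL)$ solves the same equation at the energy $E+mL$. Take $\chi(n)=\zeta(3(n+L)-1)\,\zeta(2-3(n-L))$ and put
$$\Psi(\tau,n)=\sum_{m\in\Z}2^{-|m|}(\chi\phi)(n-mL)\,e^{-imL\tau}.$$
Outside the intervals $mL+[1/3,2/3]$ we have $i\p_\tau\Psi=-\p_n^2\Psi+(U-E)\Psi$. It remains to correct $\Psi$ on these intervals.

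For $0\le n\le1$ write
$$\Psi(\tau,mL+n)=2^{-|m|}e^{-imL\tau}\bigl(\phi(n)+e_m(\tau,n)\bigr),\qquad\phi+e_m=\sqrt{\rho_0}\,e^{iS}.$$
Only the terms with indices $m\pm1$ contribute to $e_m$. Thus every derivative of $e_m$, of $S$ and of $\rho_0-\phi^2$ is $O(e^{-L/4})$. Also $e_m(-\tau,n)=\overline{e_m(\tau,n)}$, so $S$ is odd and $2\pi/L$-periodic in $\tau$.

Every trajectory of $\dot n=2\p_nS(\tau,n)$ is therefore even in $\tau$. It takes equal values at $\tau=\pm\pi/L$, hence it is periodic. The flow differs from the identity by $O(e^{-L/5})$ in every $C^r$ norm. On $[1/8,7/8]$, solve by characteristics
\begin{equation}\label{2.3}
\p_\tau\rho+2\p_n(\rho\,\p_nS)=0,\qquad\rho|_{\tau=0}=\rho_0|_{\tau=0}.
\end{equation}
The solution is positive and periodic, and $\rho-\phi^2=O(e^{-L/5})$ in every $C^r$ norm. Since $\rho_0$ satisfies (\ref{2.3}) outside $[1/3,2/3]$, we have $\rho=\rho_0$ outside $[1/4,3/4]$.

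By (\ref{2.3}), $\sqrt\rho\,e^{iS}$ solves the Schr\"odinger equation with the \emph{real} potential
$$\frac{\p_n^2\sqrt\rho}{\sqrt\rho}-\p_\tau S-(\p_nS)^2=U-E+\omega_m(\tau,n).$$
Here $\omega_m$ vanishes outside $[1/4,3/4]$, and it tends to $0$ in $C^1$ as $L\to\infty$. It depends on $m$ only through the sign of $m$. Replace $\rho_0$ by $\rho$ in each interval and normalize the resulting function. This gives a trap with
$$W=U(n)-n-E+\sum_m\omega_m(\tau,n-mL),$$
and $|\p_nW|\le1+\beta$ for large $L$.
\end{proof}

\begin{prop}
For every $\delta\ge1$ there is a trap for the force $1$ with $|\p_n^rW|\le C_r\delta^{r-1}$ for all $r\ge0$, where $C_r$ depends only on $r$.
\end{prop}

\begin{proof}
Put $\mu=\delta^{-2}$, $z_j=j\delta-\tau+i\mu$, and
$$\phi(\tau,n)=\sum_{j\in\Z}e^{i(z_jn+z_j^3/3)},\qquad D(\tau,n)=1+\int_n^\infty|\phi(\tau,t)|^2dt.$$
The $j$-th term has modulus $\exp(-\mu n+\mu^3/3-(j-\tau/\delta)^2)$. Thus $\phi$ is smooth, has period $\delta$ in $\tau$, and solves $i\phi_\tau=-\phi_{nn}+n\phi$. It follows that $D_n=-|\phi|^2$ and $iD_\tau=\bar\phi\phi_n-\phi\bar\phi_n$. For $\psi=\phi/D$ we obtain
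$$i\psi_\tau+\psi_{nn}-n\psi=\Bigl(-\frac{2D_{nn}}D+\frac{2D_n^2}{D^2}\Bigr)\psi=W\psi,\qquad W=-2\p_n^2\log D.$$

The function $e^{2\mu n}|\phi|^2$ has period $2\pi/\delta$ in $n$. Its mean is bounded below uniformly in $\tau$ and $\delta$, and its $r$-th derivative in $n$ is $O(\delta^r)$. Hence
$$D\ge c\,\delta^2e^{-2\mu n},\qquad|\p_n^rD|\le C_r\delta^{r-3}D\quad(r\ge1).$$
This gives the stated bounds for $W$. Moreover $D=1+e^{-2\mu n}G$, with $G$ smooth, positive and periodic in both variables. So $W\in C_b^\infty$, and all derivatives of $\psi$ decay exponentially. Finally, $\|\psi\|^2=\int\p_n(1/D)\,dn=1$.
\end{proof}

\section{Control of the transverse motion}

Let $U_W(\tau)$ be the propagator from time $0$ of $i\p_\tau\psi=-\p_y^2\psi+W(\tau,y)\psi$ on $L^2(\R)$. We use the unitary Fourier transform. Given $s_0>2$, we consider families of real $W_\lambda\in C_0^\infty(\R^2)$, supported in $\lambda\le\tau\le(s_0-1)\lambda$, such that
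\begin{equation}\label{3.1}
|W_\lambda|\le\e,\qquad|\p^\alpha W_\lambda|\le C_\alpha\lambda^{-|\alpha|},
\end{equation}
with $C_\alpha$ independent of $\lambda$.

\begin{lem}
Let $\e>0$ and let $g\in L^2(\R)$ be a unit vector.

i) For every unit vector $h$ there are $s_0$ and, for all large $\lambda$, potentials $W_\lambda$ as above with $\|U_{W_\lambda}(s_0\lambda)h-g\|\le\e$.

ii) Let $g$ be even, $\ell>0$ and $N\in\N$. For $1\le j\le N$ define $\hat h_j=\ell^{-1/2}\mathbf 1_{[(j-1)\ell,j\ell]}$ and $h_{-j}(y)=h_j(-y)$. There are $s_0$ and $P\ge2$ with the following property. For all large $\lambda$ and all $\vartheta_1,\dots,\vartheta_N\in\R$ there is $W_\lambda$ as above, even in $y$, with
$$\|U_{W_\lambda}(s_0\lambda)h_j-e^{i\vartheta_{|j|}}g(\cdot-j\lambda P)\|\le\e,\qquad1\le|j|\le N.$$
All constants are independent of the $\vartheta_j$.
\end{lem}

\begin{proof}
We describe how to send $h$ close to $e^{i\vartheta}g(\cdot-\lambda P_0)$, for any $P_0$ and $\vartheta$. Approximate $\hat h$ and $\hat g$ in $L^2$ by unit vectors $A_0\mathbf 1_{I_0}$ and $A_1\mathbf 1_{I_1}$, where $I_0,I_1$ are compact intervals and $A_0,A_1$ are smooth without zeros. There are a decreasing diffeomorphism $\varphi:I_0\to I_1$ and a smooth real function $\alpha$ such that
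$$e^{i\alpha}A_0=|\varphi'|^{1/2}A_1\circ\varphi.$$

For small $\e'>0$ define $w(0)=0$ and $\dot w(s)=2-2\zeta(\e'\log(s/2))$. Then $w=2s$ for $s\le2$, $w$ is a constant $w_1$ for $s\ge s_1=2e^{1/\e'}$, and $|w\ddot w|\le C\e'$. For large $M$ put $s_0=2s_1+M$ and $\omega(s)=\zeta((s-s_1)/M)$. For $0<s<s_0$ and $\eta\in I_0$ put
$$\Phi_s(\eta)=(1-\omega(s))\,w(s)\eta+\omega(s)\bigl(P_0-w(s_0-s)\varphi(\eta)\bigr).$$
Then $\p_\eta\Phi_s>0$.

On the region swept out by these curves, choose $S(s,y)$ with $2(\p_yS)(s,\Phi_s)=\p_s\Phi_s$, and set $W_0=-\p_sS-(\p_yS)^2$. Then $(\p_yW_0)(s,\Phi_s)=-\frac12\p_s^2\Phi_s$. We fix the additive function of $s$ in $S$ so that $W_0=0$ along one of the curves and $S=y^2/4s$ for $s\le2$. Then
$$|W_0(s,\cdot)|\le\tfrac12|\Phi_s(I_0)|\,\sup_\eta|\p_s^2\Phi_s|.$$
This is at most $\e/2$ if $\e'$ is small and then $M$ is large. It vanishes for $s\le2$ and for $s\ge s_0-2$. In the latter region, $S=c-(y-P_0)^2/(4(s_0-s))$ with a constant $c$.

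Let $\chi$ be a cut-off supported in the interior of $I_0$, with $\chi A_0$ close to $A_0$. For $c'\in[0,2\pi)$ define
\begin{align*}
A(s,\Phi_s(\eta))&=e^{-i\pi/4}(\chi A_0)(\eta)\,(\p_\eta\Phi_s)^{-1/2}e^{i\omega(s)(\alpha(\eta)+c')},\\
W_1(s,\Phi_s(\eta))&=-\dot\omega(s)(\alpha(\eta)+c').
\end{align*}
Then $i(A_s+2S_yA_y+S_{yy}A)=W_1A$. Multiply $W_0$ and $W_1$ by a cut-off in $\eta$ that equals $1$ on $\supp\chi$, and put
$$W_\lambda=(W_0+\lambda^{-1}W_1)(\tau/\lambda,y/\lambda),\qquad\psi=\lambda^{-1/2}(Ae^{i\lambda S})(\tau/\lambda,y/\lambda).$$
The bounds (\ref{3.1}) hold for large $\lambda$. On $\lambda\le\tau\le(s_0-1)\lambda$ we have $\|(i\p_\tau+\p_y^2-W_\lambda)\psi\|=O(\lambda^{-2})$. By Duhamel's formula, $\psi$ is within $O(\lambda^{-1})$ of an exact solution on this interval.

Outside this interval the evolution is free, and for $v\in L^2(\R)$
$$e^{\pm i\lambda\p_y^2}v=(2\lambda)^{-1/2}e^{\mp i\pi/4}e^{\pm iy^2/4\lambda}\,\hat v(\pm y/2\lambda)+o(1)\quad\text{in }L^2.$$
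So $\psi(\lambda)$ is close to $e^{i\lambda\p_y^2}h$. Also $\psi((s_0-1)\lambda)$ is close to $e^{i(c'+\lambda c-\pi/2)}e^{-i\lambda\p_y^2}g(\cdot-\lambda P_0)$. A suitable $c'$ gives the phase $\vartheta$. Taking $P_0=0$ proves i).

For ii), apply the construction to each $h_j$ with $j>0$. Take $I_0\subset((j-1)\ell,j\ell)$ and $P_0=jP$, with the same $I_1$, $\e'$ and $M$ for all $j$. If $P>2w_1\max_{I_1}|\eta|$, the intervals $\Phi_s(I_0)$ belonging to different $j$ are disjoint and lie in $y>0$. Hence each approximate solution meets only its own potential. Add these potentials and extend the sum evenly in $y$.
\end{proof}

\section{Reflection of outgoing waves}

Let $\hh=L^2(\R^{d-1})$ and write $y=(y_1,y')$. Denote by $\mathcal R$ the reflection $y_1\mapsto-y_1$ and by $\M$ the reflection $y'\mapsto-y'$. For $d=2$, $\M$ is the identity. The unitary operator
$$\U:L^2(\R;\hh)\to L^2(\R^d),\qquad(\U a)(x,\cdot)=(2\pi)^{-1/2}\int e^{i(x\xi-\xi^3/3)}e^{i\xi\Delta_y}a(\xi)\,d\xi,$$
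gives the spectral representation of the conjugate operator $D_x$. In accordance with (\ref{1.1}),
$$\U^*D_x\U=\xi,\qquad e^{-itH_0}\U a=\U\bigl(a(\cdot-t)\bigr).$$

\begin{lem}
Let $b\in C_0^\infty(\R)$ and let $h\in\hh$ have compactly supported Fourier transform. With $\tau=\sqrt x$, as $t\to\pm\infty$,
$$e^{-itH_0}\U(b\otimes h)=\mathbf 1_{x>0}\,e^{\mp i\pi/4}(2\tau)^{-1/2}e^{\pm2i\tau^3/3}\,b(\pm\tau-t)\,e^{\pm i\tau\Delta_y}h+o(1)\quad\text{in }L^2(\R^d).$$
\end{lem}

\begin{proof}
For $\xi=\pm\tau+v$ the phase equals $\pm\frac23\tau^3\mp\tau v^2-v^3/3$. The $\hh$-valued amplitude has bounded derivatives in $v$. Stationary phase gives the formula, with an $L^2$ error $O(|t|^{-1})$, on a strip $|\pm\tau-t|\le C$ that contains the support of the main term. The left side and the main term both have norm $\|b\|\|h\|$. So the contribution of the complement tends to zero.
\end{proof}

We will guide waves along curves $\gamma(\tau)$ in the $(x,y_1)$ plane. Given a smooth function $f$ vanishing for $\tau\le\kappa$, consider
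\begin{equation}\label{4.1}
\dot\gamma=2k(\cos\theta,\sin\theta),\qquad\dot k=\cos\theta,\qquad k\dot\theta=f(\tau)-\sin\theta,
\end{equation}
with $\gamma=(\tau^2,0)$, $k=\tau$ and $\theta=0$ for $\tau\le\kappa$. This is the classical motion at energy zero with an additional force $f$ along the normal $\nu=(-\sin\theta,\cos\theta)$. The $x$-coordinate of $\gamma$ is $k^2$. We use the coordinates $(\tau,n,y')$ defined by $(x,y_1)=\gamma(\tau)+n\nu(\tau)$. For $\tau\le\kappa$ they are simply $(\sqrt x,y_1,y')$.

We need the following forces. The function $f$ takes in turn the values
\begin{equation}\label{4.2}
0,\qquad1+\beta,\qquad1,\qquad-(1+\beta),\qquad0
\end{equation}
on five intervals. The first is $(0,\kappa]$, and the last has length $1$ and ends at a time $\tau_*$. Consecutive intervals are separated by \emph{switches}, on which $f$ passes monotonically to $0$ and then to its next value. The lengths of the switches and the profiles of $f$ on them are fixed independently of $\kappa$. The lengths of the three middle intervals are free.

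\begin{lem}
Let $\beta>0$ be smaller than an absolute constant. For large $\kappa$, the three free lengths can be chosen comparable to $\kappa$ so that:

i) $\theta(\tau_*)=-\pi/2$, $\gamma(\tau_*)$ lies on the axis $y_1=0$, and $k$ is comparable to $\kappa$ on $[\kappa,\tau_*]$;

ii) the map $(\tau,n)\mapsto\gamma+n\nu$ embeds $[1,\tau_*)\times(0,\kappa)$ into the half-plane $y_1>0$.
\end{lem}

\begin{proof}
Divide $\tau$ and $k$ by $\kappa$, and $\gamma$ by $\kappa^2$. The system (\ref{4.1}) is unchanged, and the switches shrink to points as $\kappa\to\infty$. Consider first the limiting problem, and put $p=1+\beta$. Where $f$ is constant, so is $k(f-\sin\theta)$.

On the arc with $f=p$ we have $k=p/(p-\sin\theta)$, and $\theta$ increases. We stop it at $\theta=\pi/2$. With $f=1$ the motion then continues at constant $k$ and $\theta=\pi/2$, for any length of time. On the arc with $f=-p$ we have
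$$k=\frac{p(p+1)}{(p-1)(p+\sin\theta)},$$
and $\theta$ decreases. We stop it at $\theta=-\pi/2$. The total change of $y_1$ along the two arcs is
$$2p^2\Bigl(I_--\Bigl(\frac{p+1}{p-1}\Bigr)^2(I_--I_+)\Bigr),\qquad I_\pm=\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{(p\pm\sin\theta)^3}.$$
It is negative for small $\beta$, because $I_-\to\infty$ while $I_+$ stays bounded. A straight segment of positive length compensates for it. The resulting curve is embedded, since $x$ increases strictly except on that segment.

Now restore the switches. On both arcs $\dot\theta\ne0$. By the intermediate value theorem, we can choose the length of the first arc so that $\theta=\pi/2$ exactly at the beginning of the third interval. In the same way we choose the length of the second arc so that $\theta(\tau_*)=-\pi/2$. These choices do not depend on the length of the straight segment, which we then adjust to obtain i).

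The rescaled curves have bounded curvature and converge in $C^1$ to the limiting one. This gives the embedding property. For fixed $n$, the coordinate $y_1$ of $\gamma+n\nu$ equals $n$ for $\tau\le\kappa$ and vanishes at $\tau_*$. Its derivative is $(2k-n\dot\theta)\sin\theta$, which changes sign only once, from $+$ to $-$. Hence $y_1>0$ for $\tau<\tau_*$.
\end{proof}

We put $T=2\tau_*$ and extend $f$ by $f(T-\tau)=f(\tau)$. The solution of (\ref{4.1}) then satisfies
\begin{equation}\label{4.3}
\gamma(T-\tau)=\mathcal R\gamma(\tau),\qquad\nu(T-\tau)=\mathcal R\nu(\tau),\qquad k(T-\tau)=k(\tau).
\end{equation}

Let $V_0\in C_0^\infty(\R^d)$ be real and $H_*=H_0+V_0$. We use the classical fact that the wave operators
$$\Omega_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH_*}e^{-itH_0}$$
exist and are unitary on $L^2(\R^d)$ (see \cite{AH,He,Y}). The unitary operator $K=\Omega_-\M\Omega_+^*$ commutes with $H_*$. It turns outgoing states into incoming ones. The main step of the paper is to realize $K$ by means of distant potentials.

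\begin{prop}
Let $(W,\psi)$ be a trap for the force $1$, let $M_r=\sup|\p_n^rW|$, and let $\beta$ be as in Lemma $3$. There are real $V_l\in C_0^\infty(\R^d)$, $T_l\to\infty$ and $\Theta_l\in\R$ such that $\operatorname{dist}(0,\supp V_l)\to\infty$ and
\begin{equation}\label{4.4}
e^{i\Theta_l}e^{-iT_l(H_*+V_l)}\to K\quad\text{strongly}.
\end{equation}
Moreover, with $C_\alpha$ depending only on $\alpha$ and $d$,
\begin{equation}\label{4.5}
|V_l|\le2M_0+\beta,\qquad|\nabla V_l|\le(1+\beta)M_1+\beta,\qquad|\p^\alpha V_l|\le C_\alpha(1+M_{|\alpha|})\quad(|\alpha|\le l).
\end{equation}
\end{prop}

\begin{proof}
For $q\in\N$ take the functions $h_j$ of Lemma 1, ii), with $\ell=2^{-q}$ and $N=4^q$. For $\jj=(j_1,\dots,j_{d-1})$ put $h_\jj=h_{j_1}\otimes\dots\otimes h_{j_{d-1}}$. The spans of the $h_\jj$ increase with $q$, and their union is dense in $\hh$.

By a diagonal argument, it is enough to fix $q$, $l$ and finitely many $b\in C_0^\infty(\R)$, and to prove the following. There are $V$ satisfying (\ref{4.5}) and supported arbitrarily far away, an arbitrarily large $T$, and $\Theta$, such that the norms
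\begin{equation}\label{4.6}
\bigl\|e^{i\Theta}e^{-iT(H_*+V)}\Omega_+\U a-\Omega_-\M\U a\bigr\|,\qquad a=b\otimes h_\jj,
\end{equation}
are arbitrarily small.

The construction depends on a small $\e$, a large $t_0$ and a large $\lambda$, chosen last. We put $\kappa=\lambda^3$. Constants $C$ depend only on $d$, $q$ and $b$. Constants in $O(\cdot)$ may depend on everything except $\lambda$. We fix $c_0$ so small that $d(\|Q\|_\infty+\|Q'\|_\infty)\le\beta/2$.

\medskip
\emph{Step 1. A single channel.} On each of the five intervals in (\ref{4.2}) we use the corresponding trap, namely $(Q,g_0)$ or (\ref{2.2}). A switch consists of four parts.
\begin{enumerate}
\item During one unit of time, the old force and the old potential are multiplied by $1-\zeta$.
\item During a time $T_0$, the force is zero and we apply a potential from Lemma 1, i).
\item During one unit of time, the new force and the new potential are multiplied by $\zeta$.
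\item During one unit of time, both keep their full values.
\end{enumerate}

The new trap is always started at the same point of its period. We choose the potential in (2) so that the exact solution issuing from the old trap state is within $2\e$ of the new trap state at the end of (3). The state at the end of (1) ranges over a compact set, by periodicity. So finitely many potentials suffice, with a common $T_0$ independent of $\lambda$. Taking $T_0$ large, we make their derivatives of order at most $l$ smaller than $\beta/4$. In (4) both functions solve the same equation, and we pass from the exact solution to the trap state by the partition of unity $1-\zeta,\ \zeta$.

Choose the three free lengths by Lemma 3. We obtain functions $W^\sharp(\tau,n)$ and $\psi^\sharp(\tau,n)$ equal to $(Q,g_0)$ for $\tau\le\kappa$ and near $\tau_*$. All derivatives of $W^\sharp$, and all Schwartz seminorms of $\p_\tau^r\psi^\sharp(\tau,\cdot)$, are bounded uniformly in $\tau$ and $\lambda$. Equation (\ref{2.1}) holds with $f=f(\tau)$ except on four unit intervals, where the error has norm at most $C\e$.

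\medskip
\emph{Step 2. The potential.} Let $g^\flat$ solve $i\p_\tau g^\flat=-\p_n^2g^\flat+\zeta(\tau)Qg^\flat$, with $g^\flat=g_0$ for $\tau\ge1$. Apply Lemma 1, ii), with the even function $g=g^\flat(0)$, and put $\tau_1=s_0\lambda$. In the variable $y_1$ we use the phases
$$\vartheta_j=j\lambda P\int_0^{\tau_*}f\,d\tau,$$
and in the other variables the phases $0$. Add the $d-1$ potentials. Multiply the sum by an even cut-off on a scale so large that (\ref{3.1}) persists, with other constants, and that the evolution of the $h_\jj$ up to time $\tau_1$ changes by at most $\e$. This is possible by strong convergence of the propagators. Denote the result by $W^0(\tau,y)$.

For $\tau\ge\tau_1$ we write $y=(n,y')$ for the transverse coordinates. On $[\tau_1,\tau_1+1]$ put
$$w=\zeta(\tau-\tau_1)\sum_{i\ge1}Q(y_i),\qquad u=\prod_{i\ge1}g^\flat(\tau-\tau_1,y_i).$$
On $[\tau_1+1,\tau_*]$ put
$$w=W^\sharp(\tau,n)+\sum_{i\ge2}Q(y_i),\qquad u=\psi^\sharp(\tau,n)\prod_{i\ge2}g_0(y_i).$$
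Take cut-offs $\chi_0,\chi_1$ supported in the unit ball, with $\chi_0=1$ near $0$ and $\chi_1=1$ on $\supp\chi_0$. With $y_\jj=\lambda P\jj$ define
$$W^1(\tau,y)=\sum_{\jj:\,j_1>0}\chi_1\bigl((y-y_\jj)/\lambda\bigr)\,w(\tau,y-y_\jj).$$
The terms have disjoint supports, contained in $\lambda\le n\le(NP+1)\lambda$.

Let $V=W^0(\sqrt x,y)$ for $0<x\le\tau_1^2$. Let $V=W^1$ on the tube $\tau_1\le\tau\le\tau_*$, $0<n<\kappa$, and define $V$ on the mirror image of this tube by $V\circ\mathcal R=V$. Elsewhere put $V=0$. By Lemma 3 and (\ref{4.3}), $V$ is well defined, smooth and compactly supported in $x\ge\lambda^2$.

On $\supp V$, all derivatives of $\tau$ with respect to $(x,y_1)$ are $O(\lambda^{-1})$. So are all derivatives of $\nabla n=\nu$. Derivatives falling on $\chi_1$ also give a factor $\lambda^{-1}$. Up to $O(\lambda^{-1})$, the derivatives of $V$ therefore reduce to transverse derivatives of $w$. In view of (\ref{2.2}), the bounds (\ref{4.5}) hold for small $\e$ and large $\lambda$.

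\medskip
\emph{Step 3. Transverse solutions.} Since $V$ is even in $y_1$, it suffices to construct the approximate solutions for $j_1>0$. For $\tau_1\le\tau\le\tau_*$ put
$$u_\jj(\tau,y)=\exp\Bigl(ij_1\lambda P\int_\tau^{\tau_*}f\Bigr)\,\chi_0\bigl((y-y_\jj)/\lambda\bigr)\,u(\tau,y-y_\jj).$$
The phase accounts for the difference between $fn$ and $f\cdot(n-j_1\lambda P)$. The cut-off causes an error $O(\lambda^{-\infty})$ in the equation.

For $0\le\tau\le\tau_1+1$ let $v_\jj$ be the exact solution of
$$i\p_\tau v=\bigl(-\Delta_y+V(\tau^2,y)\bigr)v,\qquad v(0)=h_\jj.$$
By Step 2 and Duhamel's formula, $\|v_\jj-u_\jj\|\le C\e$ on $[\tau_1,\tau_1+1]$ for large $\lambda$. Differentiating the equation and using (\ref{3.1}), we get $\|v_\jj\|_{H^4}=O(1)$. Hence $\|\p_\tau^rv_\jj\|=O(1)$ for $r\le2$. For $\tau\le\lambda$ the evolution is free, and these norms are at most $C$.

Set $\psi_\jj=(1-\zeta(\tau-\tau_1))v_\jj+\zeta(\tau-\tau_1)u_\jj$. Near $\tau_*$ this function is real and independent of $\tau$. We extend it by $\psi_\jj(T-\tau)=\overline{\psi_\jj(\tau)}$. Expressing $V$ in the coordinates attached to $\gamma$, we have
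\begin{equation}\label{4.7}
\|(-i\p_\tau-\Delta_y+fn+V)\psi_\jj\|_\hh\le C\e\,\mathbf 1_Y(\tau)+O(\lambda^{-\infty}),
\end{equation}
where $Y$ is a union of ten unit intervals. On $[\kappa,T-\kappa]$ we have $n=O(\lambda)$ on the support of $\psi_\jj$, and $\|\p_\tau^r\psi_\jj\|=O(\lambda^r)$, $\|\p_n\psi_\jj\|=O(1)$.

\medskip
\emph{Step 4. The wave packet.} With $\sigma(\tau)=2\int_0^\tau k^2$, put
$$\Psi(t)=(2k)^{-1/2}e^{i\sigma(\tau)}\,b(\tau-t)\,\psi_\jj(\tau,y),\qquad t_0\le t\le T-t_0.$$
For each $t$ this is a well defined element of the domain of $H_0$. If $t_0$ is large, it vanishes on $\supp V_0$.

We apply Lemma 6 of the Appendix, noting that $(\p_t+\p_\tau)b(\tau-t)=0$. The remainder in that lemma has norm at most $Ct^{-2}$ for $t\le\lambda/2$, $O(t^{-2})$ for $\lambda/2\le t\le\kappa/2$, and $O(\lambda^2\kappa^{-2})$ for $\kappa/2\le t\le T/2$. The same bounds hold on the way back, with $T-t$ in place of $t$. Since $T=O(\kappa)$, (\ref{4.7}) and Duhamel's formula give
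\begin{equation}\label{4.8}
\|e^{-i(T-2t_0)(H_*+V)}\Psi(t_0)-\Psi(T-t_0)\|\le C(\e+t_0^{-1})+O(\lambda^{-1}).
\end{equation}

Since $\hat h_\jj$ is real, $\mathcal R\bar h_\jj=\M h_\jj$. By (\ref{4.3}), at the point $(\tau^2,y)$ the returning packet equals
$$\Psi(T-t_0)=(2\tau)^{-1/2}e^{2i\sigma(\tau_*)-2i\tau^3/3}\,b(t_0-\tau)\,e^{-i\tau\Delta_y}\M h_\jj.$$
We use Lemma 2 and the definition of $\Omega_\pm$. Up to errors that tend to zero as $t_0\to\infty$, uniformly in large $\lambda$,
$$\Psi(t_0)=e^{i\pi/4}e^{-it_0H_*}\Omega_+\U a,\qquad\Psi(T-t_0)=e^{2i\sigma(\tau_*)-i\pi/4}e^{it_0H_*}\Omega_-\M\U a.$$
For fixed $t_0$ we have $e^{\pm it_0(H_*+V)}\to e^{\pm it_0H_*}$ strongly as $\lambda\to\infty$. Indeed, $V$ is uniformly bounded and its support recedes to infinity. Together with (\ref{4.8}), this makes (\ref{4.6}) arbitrarily small, with $\Theta=\pi/2-2\sigma(\tau_*)$.
\end{proof}

\begin{rem}
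The bound on the force is used in Lemma $3$, where the angle $\theta$ has to reach $\pm\pi/2$. By the last equation in (\ref{4.1}), this is impossible if $\sup|f|<1$. This is the classical counterpart of (\ref{1.2}).
\end{rem}

\section{Absence of absolutely continuous spectrum}

Fix an orthonormal basis $(e_i)_{i\ge1}$ of $L^2(\R^d)$. For a real bounded $V$ define the probability measure
$$\mu_V(I)=\sum_i2^{-i}\langle e_i,\mathbf 1_I(H_0+V)e_i\rangle.$$
It has the same null sets as the spectral measure of $H_0+V$. If potentials converge pointwise and boundedly, the operators converge in the strong resolvent sense, and the measures $\mu_V$ converge weakly.

Let $V_0$, $H_*$ and $K$ be as in Sect.~4. The Fourier transform in $\xi$, composed with $\U^*\Omega_+^*$, turns $H_*$ into multiplication by $E$ on $L^2(\R_E;\hh)$. It turns $K$ into multiplication by $\mathcal S(E)\M$, where $\mathcal S(E)$ are the fibres of the scattering operator $\mathcal S=\Omega_+^*\Omega_-$.

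\begin{lem}
For almost every $E$, the spectrum of $\mathcal S(E)\M$ is countable.
\end{lem}

\begin{proof}
Fix a nonzero $b\in C_0^\infty(\R)$. After a Fourier transform in $y$, the operator $h\mapsto V_0e^{-itH_0}\U(b\otimes h)$ has the kernel
$$(2\pi)^{-d/2}V_0(x,y)\,e^{iy\cdot\eta}\int e^{i(x-|\eta|^2)\xi-i\xi^3/3}\,b(\xi-t)\,d\xi.$$
Integration by parts shows that it is $O((1+t^2+|\eta|^2)^{-\infty})$ on $\supp V_0$. So its Hilbert--Schmidt norm is integrable in $t$. Since
$$\mathcal S-1=-i\Omega_+^*\int e^{itH_*}V_0e^{-itH_0}\,dt$$
on the vectors $\U(b\otimes h)$, we get
$$\int|\hat b(E)|^2\,\|\mathcal S(E)-1\|_{\rm HS}^2\,dE<\infty.$$
As $\hat b\ne0$ almost everywhere, $\mathcal S(E)-1$ is compact for almost every $E$. Then the essential spectrum of the unitary operator $\mathcal S(E)\M$ is contained in $\{-1,1\}$.
\end{proof}

\begin{lem}
Let $V_l$ be as in Proposition $3$ and let $\e>0$. For all large $l$ there is an open set $O_l\subset\R$ such that
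$$|O_l|<\e,\qquad\mu_{V_0+V_l}(O_l)>1-\e.$$
\end{lem}

\begin{proof}
Put $H_l=H_*+V_l$ and $Z_l=e^{i\Theta_l-iT_lH_l}$. Let $m_l$ and $m$ be the joint spectral measures on $\R\times\mathbb S^1$ of the commuting pairs $(H_l,Z_l)$ and $(H_*,K)$, averaged over the $e_i$ with the weights $2^{-i}$. By (\ref{4.4}), $\varphi(H_l)Z_l^p\to\varphi(H_*)K^p$ strongly for $\varphi\in C_0(\R)$ and $p\in\Z$. Hence $m_l\to m$ weakly.

By Lemma 4, $m=\int m_E\,dE$, where almost every $m_E$ is a pure point measure on the circle. So $m$ is carried by the set $\{(E,z):m_E(\{z\})>0\}$, which has area zero by Fubini's theorem. There is therefore a finite union $O$ of bounded open rectangles, of total area less than $\e$, with $m(O)>1-\e$. For large $l$ we have $m_l(O)>1-\e$.

Put $O_l=\{E:(E,e^{i\Theta_l-iT_lE})\in O\}$. This set is open, and $\mu_{V_0+V_l}(O_l)=m_l(O)$. Since $T_l\to\infty$, we have $\limsup|O_l|\le\e/2\pi$.
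\end{proof}

\noindent{\bf Proof of Theorem 1.} Fix a small $\beta$ with $(1+\beta)^2+\beta\le F'$, and take the trap of Proposition 1. Enumerate the open intervals with rational endpoints as $I_1,I_2,\dots$. We construct by induction potentials $V^{(p)}\in C_0^\infty$ and radii $R_p\ge p$, with $\supp V^{(p)}$ inside the open ball of radius $R_p$. We start with $V^{(0)}=0$ and $R_0=1$.

Given $V^{(p-1)}$, apply Proposition 3 and Lemma 5 with $V_0=V^{(p-1)}$. Put $V^{(p)}=V^{(p-1)}+V_l$, where $l\ge p$ is so large that $V_l$ vanishes on the ball of radius $R_{p-1}$ and $\mu=\mu_{V^{(p)}}$ satisfies:
\begin{enumerate}
\item[(a)] $\mu(O)>1-1/p$ for some open set $O$ with $|O|<1/p$.
\end{enumerate}
Since $V^{(p)}$ has compact support, $H_0+V^{(p)}$ is unitarily equivalent to $H_0$. Thus we also have:
\begin{enumerate}
\item[(b)] $\mu$ has no atom of mass at least $1/p$;
\item[(c)] $\mu(I_i)>0$ for $i\le p$.
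\end{enumerate}
Each of these conditions defines a weakly open set of probability measures. Hence we can choose $R_p>R_{p-1}$ so large that (a)--(c) hold for $\mu_V$ whenever $|V|\le2M_0+\beta$ and $V=V^{(p)}$ on the ball of radius $R_p$.

Let $V=\lim V^{(p)}$. The added potentials have disjoint supports, so (\ref{4.5}) gives $|V|\le2M_0+\beta$ and $|\nabla V|\le F'$. For each $\alpha$, the last bound in (\ref{4.5}) holds for all but finitely many of them. Therefore $V\in C_b^\infty$. The measure $\mu_V$ satisfies (a)--(c) for every $p$. So it is singular, it has no atoms, and its support is $\R$. \qed

\medskip
\noindent{\bf Proof of Theorem 2.} Repeat the preceding proof with the traps of Proposition 2. At step $p$ use parameters $\delta_p$ and $\beta_p$. By (\ref{4.5}), the potential added at this step is bounded by $2C_0/\delta_p+\beta_p$, and its gradient by $2C_1+1$. For i), take $\delta_p$ equal to a large constant and $\beta_p$ equal to a small constant. For ii), let $\delta_p\to\infty$ and $\beta_p\to0$, starting from these values. \qed

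\section{Appendix}

We prove the approximation used in Step 4 of the proof of Proposition 3. The volume element in the coordinates $(\tau,n,y')$ is $J\,d\tau\,dn\,dy'$, where $J=2k-n\dot\theta$.

\begin{lem}
Let $\gamma$ solve $(\ref{4.1})$, with $f$ and $\dot f$ bounded, and let $\dot\sigma=2k^2$. In a region where $k$ is large and $|n|\le k$, we have, for $u=u(t,\tau,n,y')$,
$$(H_0-i\p_t)\bigl[(2k)^{-1/2}e^{i\sigma}u\bigr]=(2k)^{-1/2}e^{i\sigma}\bigl[(-i\p_t-i\p_\tau-\p_n^2-\Delta_{y'}+fn)u+\mathcal Eu\bigr],$$
where
$$|\mathcal Eu|\le Ck^{-2}\bigl((1+n^2)|u|+(1+|n|)|\p_\tau u|+|\p_\tau^2u|+|\p_nu|\bigr).$$
On the parts of the curve that lie on the axis, the formula holds for all $n$, with
$$|\mathcal Eu|\le Ck^{-2}\bigl(|u|+|\p_\tau u|+|\p_\tau^2u|\bigr).$$
\end{lem}

\begin{proof}
In these coordinates $x=k^2-n\sin\theta$ and
$$\Delta=J^{-1}\p_\tau J^{-1}\p_\tau+\p_n^2-\dot\theta J^{-1}\p_n+\Delta_{y'}.$$
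For $v=(2k)^{-1/2}u$ we have
$$-e^{-i\sigma}J^{-1}\p_\tau J^{-1}\p_\tau(e^{i\sigma}v)=\frac{4k^4}{J^2}v-i\frac{4k^2}{J^2}\Bigl(\p_\tau v+\Bigl(\frac{\dot k}k-\frac{\dot J}{2J}\Bigr)v\Bigr)-J^{-1}\p_\tau J^{-1}\p_\tau v.$$
By (\ref{4.1}), $\dot\theta$ and $\ddot\theta$ are $O(k^{-1})$. Hence
$$\frac{4k^4}{J^2}-x=n(k\dot\theta+\sin\theta)+O(n^2k^{-2})=fn+O(n^2k^{-2}),$$
$$\frac{4k^2}{J^2}=1+O(|n|k^{-2}),\qquad\frac{\dot k}k-\frac{\dot J}{2J}=\frac{\dot k}{2k}+O(|n|k^{-2}).$$
Moreover, $\p_\tau v+(\dot k/2k)v=(2k)^{-1/2}\p_\tau u$. The terms $J^{-1}\p_\tau J^{-1}\p_\tau v$ and $\dot\theta J^{-1}\p_nv$ carry a factor $O(k^{-2})$. This proves the first estimate. On the axis $\dot\theta=\sin\theta=0$ and $J=2k$, so the only remainder is $J^{-1}\p_\tau J^{-1}\p_\tau v$.
\end{proof}

\end{document}
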